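\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{claim}{Claim}[thm]
\renewcommand{\theclaim}{\arabic{claim}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title{Uniform rationality of products with the plane\\ in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
For a smooth variety $X$ over an arbitrary field, we show that $X\times\A^2$ is uniformly rational whenever it is rational. If $X$ is smooth with rational fibres over a Dedekind scheme $S$, we show that $X\times\A^2$ is covered by open subsets of an affine space over $S$. Over a two-dimensional base this fails, however many variables are added.
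\end{abstract}

\section{Introduction}
All smooth morphisms in this paper are of finite type and of constant positive relative dimension. A \emph{variety} is an integral separated scheme of finite type over a field. A \emph{Dedekind scheme} is an integral regular noetherian scheme of dimension at most one. We write $X\times\A^m$ for the affine $m$-space over a scheme $X$, and $\m_A$ for the maximal ideal of a local ring $A$.

We compare the following two properties of a family:
\begin{defi}
Let $X\to S$ be a smooth morphism of relative dimension $n$.

We say that $X$ has \emph{rational fibres} if for every point $s\in S$, closed or not, all irreducible components of $X_s$ are rational over the residue field of $s$.

We say that $X$ is \emph{uniformly rational over $S$} if it is covered by Zariski open subsets which are $S$-isomorphic to open subsets of $\A^n_S$.
\end{defi}

The second property implies the first. For $S=\Spec\C$ they are the usual rationality and uniform rationality, and Gromov \cite[Sec.~3.5.E$'''$]{Gromov} asked whether the converse holds; see also \cite{BHSV,BB}. Banecki answered the analogous question for retract rationality in \cite{BanRetract}. He then obtained the following result, which is the closest predecessor of ours:
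\begin{thm}[{\cite[Theorem 1.6]{Ban}}]\label{thm_banecki}
If $X$ is a smooth quasi-projective complex variety and $X\times\A^1$ is rational, then $X\times\A^2$ is uniformly rational.
\end{thm}

Here one variable is lost between the hypothesis and the conclusion. Our first result removes this loss, together with the restriction on the ground field:
\begin{thm}\label{thm_field}
Let $X$ be a smooth variety over an arbitrary field and let $m\geq 2$. Then $X\times\A^m$ is uniformly rational if and only if it is rational.
\end{thm}

For example, let $X$ be one of the stably rational smooth complex cubic threefolds of Tschinkel and Zhang \cite{TZ}, and let $m$ be the least number for which $X\times\A^m$ is rational. Gong and Xu \cite[Theorem 1.1]{GX} proved that $m\geq2$. Hence $X\times\A^m$ is uniformly rational, while Theorem \ref{thm_banecki} gives this only for $X\times\A^{m+1}$.

Our main result is that the charts can be chosen to vary in families:
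\begin{thm}\label{thm_family}
Let $S$ be a Dedekind scheme and let $X\to S$ be smooth. Assume that one of the following holds:
\begin{enumerate}
\item $X$ has rational fibres;
\item $S$ is a smooth curve over an algebraically closed field, and $X\times\A^2$ has rational fibres.
\end{enumerate}
Then $X\times\A^2$ is uniformly rational over $S$.
\end{thm}

The first case includes $S=\Spec\mathbb Z$. In the second case the condition on the fibres is also necessary. We assume neither properness nor any relation between the parametrisations of different fibres.

Kontsevich and Tschinkel \cite[Theorem 1]{KT} proved that if a smooth proper family over a smooth complex curve has rational generic fibre, then all its fibres are rational. It follows that, after multiplying by the plane, one can specialise the parametrisation itself:
\begin{cor}
Let $X$ be a complex variety which is smooth and proper, of relative dimension $n$, over a smooth curve $S$. If the generic fibre of $X\times\A^2$ is rational over $\C(S)$, then $X\times\A^2$ is uniformly rational over $S$. Moreover, for each $s\in S(\C)$, every birational map $\varphi:X_s\times\A^2\dashrightarrow\A^{n+2}_\C$ is the restriction of a birational map $X\times\A^2\dashrightarrow\A_S^{n+2}$ over $S$.
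\begin{proof}
Apply the theorem of Kontsevich and Tschinkel to $X\times\PP^2$, and then Theorem \ref{thm_family}. For the second assertion, take a chart $\Phi$ meeting the fibre over $s$ and compose it with the constant Cremona transformation $\varphi\circ\Phi_s^{-1}$.
\end{proof}
\end{cor}

Theorem \ref{thm_family} is a birational counterpart of a theorem of Asanuma \cite{Asanuma}, by which an $\A^n$-fibration over a regular local ring is stably trivial. His theorem holds over bases of any dimension. In ours, the bound on the dimension is optimal:
\begin{thm}\label{thm_plane}
There is a smooth surjective morphism $X\to\A^2_\C$ with geometrically irreducible rational fibres, such that $X\times\A^m$ is not uniformly rational over $\A^2_\C$ for any $m\geq0$.
\end{thm}

We do not decide whether the factor $\A^2$ can be replaced by $\A^1$. For rational complex varieties this is conjectured in \cite[Section 4]{Ban}.

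The strategy of Sections \ref{sec_blowups} and \ref{sec_reduction}, which is to rescale the additional variables and recognise the result as a blowup of the affine space, is due to Banecki. Proposition \ref{prop_blowup} and Theorem \ref{thm_reduction} are relative, codimension two versions of \cite[Proposition 2.4 and Theorem 3.4]{Ban}. We replace his generic projections by an argument familiar from the local structure of \'etale morphisms and from Gabber's presentation lemma \cite{CHK}. Theorem \ref{thm_cremona} extends a theorem of Mella and Polastri \cite{MP} from algebraically closed fields to arbitrary fields and discrete valuation rings. Its proof exchanges coordinates one at a time, as in \cite{Kaliman,MP,Srinivas}. The step which makes families accessible is Proposition \ref{prop_comparison}. It is in the spirit of Asanuma's work, where stable isomorphisms also come from congruences modulo a power of a uniformiser.

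\section{Blowups along divisors of a germ}\label{sec_blowups}
From now on $R$ is a field or a discrete valuation ring, $\pi$ is a generator of its maximal ideal, and $\kappa=R/(\pi)$. Thus $\pi=0$ if $R$ is a field.

\begin{defi}
A \emph{germ of relative dimension $n$} is the local ring $A$ of a smooth $R$-scheme of relative dimension $n$ at a point of the closed fibre. Borrowing a term from \cite{BHSV}, we call $A$ \emph{plain} if it is $R$-isomorphic to a germ of $\A^n_R$.

A tuple $y\in A^n$ is a system of \emph{\'etale coordinates} if $dy_1,\dots,dy_n$ is a basis of $\Omega_{A/R}$.

A tuple $a\in A^N$ is an \emph{embedding of length $N$} if $A$ is a localisation of $R[a]$. We then denote by $P_a$ the localisation of $R[Y_1,\dots,Y_N]$ at the preimage of $\m_A$ under $Y\mapsto a$, and by $I_a$ the kernel of the surjection $P_a\to A$, $p\mapsto\bar p$.

Two embeddings are \emph{equivalent}, written $a\sim b$, if there is an $R$-isomorphism $P_a\cong P_b$ commuting with the surjections onto $A$.
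\end{defi}

The rings $A$ and $A/\pi A$ are regular. Hence $\pi A$ is prime, and $I_a$ is generated by $N-n$ members of a regular system of parameters of $P_a$. An isomorphism of local rings extends to neighbourhoods, so a plain germ always comes from a chart.

Permuting the entries of an embedding, or applying an automorphism of $\A^N_R$, gives an equivalent embedding. So does the following operation:
\begin{obs}\label{obs_move}
If $a$ is an embedding of $A$, then $(a,0)\sim(a,b)$ for every $b\in A$.
\begin{proof}
Lift $b$ to $\beta\in P_a$ and localise the automorphism $Y\mapsto Y+\beta$ of $P_a[Y]$.
\end{proof}
\end{obs}

We construct embeddings by means of two standard lemmas.
\begin{lem}\label{lem_criterion}
Let $B$ be a noetherian local ring, let $C'$ be a finite $B$-algebra, and let $C$ be the localisation of $C'$ at a maximal ideal. Assume that $v\in C'$ is a unit in $C$, generates the $B$-algebra $C/\m_BC$, and lies in all other maximal ideals of $C'$. Then $C$ is a localisation of the subalgebra $B[v]$.
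\begin{proof}
Let $\n$ be the maximal ideal of $B[v]$ lying under $\m_C$. As $v\notin\n$, no other maximal ideal of $C'$ lies over $\n$. Thus $C=C'_\n$ is finite over $B[v]_\n$, and Nakayama's lemma applies.
\end{proof}
\end{lem}

\begin{lem}\label{lem_monogenic}
Let $B\to C$ be a local homomorphism of noetherian local rings, essentially of finite type. Assume that $E:=C/\m_BC$ is finite over $k:=B/\m_B$ and that $\Omega_{C/B}$ is generated by one element. Then $C$ is a localisation of $B[v]$ for some $v\in C$.
\begin{proof}
Choose $u\in E$ such that $du$ generates $\Omega_{E/k}$. By Hensel's lemma, the separable closure of $k$ in the residue field of $E$ lifts to a subfield $k'\subset E$. There is $\theta\in k'$ such that $e:=u+\theta$ separates the geometric points of $\Spec E$ over $k$. Indeed, if $k$ is infinite, a suitable $k$-multiple of a primitive element of $k'$ works. If $k$ is finite, then $k'$ is the whole residue field, and we can make the residue of $e$ a primitive element.

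Since $de=du$, the morphism $e:\Spec E\to\A^1_k$ is also unramified. Hence it is a closed immersion, that is, $E=k[e]$. Replacing $e$ by $e+1$ if necessary, we make it a unit.

By Zariski's main theorem, $C$ is a localisation of a finite $B$-algebra $C'$, and $C'/\m_BC'=E\times E'$ for some $E'$. Lemma \ref{lem_criterion} applies to any lift $v$ of $(e,0)$.
\end{proof}
\end{lem}

In particular, any system $y$ of \'etale coordinates extends to an embedding $(y,w)$ of length $n+1$.

For an ideal $I$ of a domain $P$ and a nonzero $h\in P$, let $P[I/h]$ be the $P$-algebra generated by the fractions $f/h$ with $f\in I$. It is an affine chart of the blowup of $I+(h)$. The main result of this section is the following.

\begin{prop}\label{prop_blowup}
Let $a=(y,w,0)$ be an embedding of a germ $A$, where $y$ is a system of \'etale coordinates. Put $P=P_a$ and $I=I_a$. Let $g\in\m_P$ satisfy $\bar g\notin\pi A$. Then all local rings of $P[I/g^2]$ at primes over $\m_P$ are plain.
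\begin{proof}
The class of $\bar g$ in the domain $A/\pi A$ is nonzero and algebraic over $\kappa(y)$, so it divides a nonzero polynomial $H\in\kappa[y]$. After a substitution $y_i\mapsto y_i-y_n^{e_i}$ for $i<n$, as in Noether normalisation, we may assume that $H$ is monic in $y_n$.

Let $B$ be the localisation of $R[y_1,\dots,y_{n-1}]$ dominated by $A$, and put $C:=A/(\bar g^4)$. The ring $C/\m_BC$ is a localisation of an unramified algebra over $(B/\m_B)[y_n]/(H^4)$, so it is finite over $B/\m_B$. The module $\Omega_{C/B}$ is generated by $dy_n$. By Lemma \ref{lem_monogenic}, there is $v\in A$ such that $C$ is a localisation of the image of $B[v]$.

By Observation \ref{obs_move}, we may take $a=(y,w,v)$. Let $P_0$ be the localisation of $R[Y_1,\dots,Y_{n-1},Y_{n+2}]$ dominated by $P$. It surjects onto $C=P/(I+(g^4))$. Subtracting suitable elements of $P_0$ from $Y_n$ and $Y_{n+1}$, we obtain
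\begin{equation*}
z_1,z_2\in I+(g^4)\quad\text{with}\quad P=P_0[z_1,z_2]_{(\m_{P_0},z_1,z_2)}.
\end{equation*}

Write $I=(f_1,f_2)$ and $z=Mf+g^4b$, where $M$ is a $2\times2$ matrix over $P$ and $b\in P^2$. In $\Omega_{P/R}\otimes P/\m_P$ we have $dz=M\,df$, and $dz_1,dz_2$ are linearly independent. Hence $M$ is invertible, and
\begin{equation*}
P[I/g^2]=P[z/g^2].
\end{equation*}

Let $g_0\in\m_{P_0}$ be obtained from $g$ by setting $z=0$. Since $g-g_0\in(z_1,z_2)$, we have $g_0/g\in1+gP[z/g^2]$. This element is invertible at every prime over $\m_P$; in particular $g_0\neq0$. In the same way, $g/g_0\in1+g_0P[z/g_0^2]$. Therefore $P[z/g^2]$ and $P[z/g_0^2]$ have the same local rings over $\m_P$. The latter algebra is a localisation of $P_0[z_1/g_0^2,z_2/g_0^2]$, which is a polynomial ring over $P_0$.
\end{proof}
\end{prop}

\section{Reduction to generic tubular neighbourhoods}\label{sec_reduction}
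We now give a condition under which the product of a germ with the plane is a blowup of the kind just considered. Write $t=(t_1,t_2)$, and let $A(t)$ be the localisation of $A[t]$ at $\m_AA[t]$.

\begin{defi}
Let $a$ be an embedding of length $n+2$ of a germ $A$ of relative dimension $n$. Let $\q\subset A$ be a prime with preimage $\tilde\q\subset P_a$. We say that $a$ is \emph{tubular at $\q$} if there is an $R$-isomorphism
\begin{equation*}
(P_a)_{\tilde\q}\cong A[t]_{(\q,t)}
\end{equation*}
commuting with the surjections onto $A_\q$, where on the right we set $t=0$.
\end{defi}

\begin{thm}\label{thm_reduction}
Assume that $a$ is tubular at a prime $\q\neq\m_A$, and put $P=P_a$, $I=I_a$. Then there is $c\in\m_A\setminus\q$ such that the following hold for every $g\in P$ whose image $\bar g$ is a nonzero multiple of $c$:
\begin{enumerate}
\item every local ring of $A[t]$ over $\m_A$ is $R$-isomorphic to a local ring of $P[I/g^2]$ over $\m_P$;
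\item the ideal $\m_PP[I/g^2]$ is prime, and the local ring at it is $R$-isomorphic to $A(t)$.
\end{enumerate}
\begin{proof}
Identify $P_{\tilde\q}$ with $T:=A[t]_{(\q,t)}$, so that both $P$ and $A$ are subrings of $T$, and $IT=(t)T$. Write $I=(f_1,f_2)$. After an $A_\q$-linear change of the variables $t$, we may assume that $f_i\equiv t_i$ modulo $(t)^2T$. Clearing denominators, we find $Q\in A[t]$ with $q:=Q(0)\notin\q$ such that
\begin{equation}\label{eq_denominator}
Q\cdot(Y_j-a_j)\in(t)A[t],\qquad Q\cdot(f_i-t_i)\in(t)^2A[t]
\end{equation}
for all $i,j$. Choose $c\in q\m_A\setminus\q$, and let $g$ be as in the statement. Then $\bar g/q\in\m_A$.

Introduce new variables $\tau_i:=t_i/\bar g^2$. Let $O$ be any local ring of $A[\tau]$ over $\m_A$, and put $\m:=\m_AO$. We will show that $O$ is a localisation of $P[I/g^2]$.

\begin{claim}\label{claim_inclusion}
We have $P\subset O$, and $p-\bar p\in\bar g\,\m$ for every $p\in P$.
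\begin{proof}
Since $Q\in q+\bar g^2A[\tau]$, the quotient $Q/q$ is a unit of $O$. By \eqref{eq_denominator},
\begin{equation*}
Y_j-a_j\in(\bar g^2/q)O\subset\bar g\,\m.
\end{equation*}
This gives the congruence for all $p\in R[Y]$. In particular, polynomials which are units in $P$ are units in $O$, and the claim follows.
\end{proof}
\end{claim}

\begin{claim}\label{claim_fractions}
The fractions $u_i:=f_i/g^2$ lie in $O$, and $u_i\equiv\tau_i$ modulo $\m$.
\begin{proof}
Claim \ref{claim_inclusion} gives $g\in\bar g(1+\m)$, while \eqref{eq_denominator} gives $f_i-\bar g^2\tau_i\in(\bar g^4/q)O\subset\bar g^2\m$.
\end{proof}
\end{claim}

Thus $P[I/g^2]=P[u]$ is contained in $O$. Let $P'$ be its local ring dominated by $O$. By Claim \ref{claim_inclusion}, it lies over $\m_P$.

\begin{claim}\label{claim_regular}
The ring $P'$ is regular.
\begin{proof}
Let $\n$ be the preimage of $\m_{P'}$ in the polynomial ring $P[U_1,U_2]$ under $U_i\mapsto u_i$. The elements $f_1,f_2$ are part of a regular system of parameters of $P$, hence also of $P[U]_\n$. As $g^2\in\n^2$, the quotient
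\begin{equation*}
P[U]_\n/(f_1-g^2U_1,\,f_2-g^2U_2)
\end{equation*}
is regular, and so it is a domain. It surjects onto $P'$, in which $g\neq0$, and the kernel is annihilated by a power of $g$. Hence the kernel is zero.
\end{proof}
\end{claim}

Claim \ref{claim_inclusion} gives $\m_PO\subset\m\subset\m_PO+\m^2$, so $\m_PO=\m$ by Nakayama's lemma. By Claim \ref{claim_fractions}, reduction modulo $\m$ induces an isomorphism
\begin{equation}\label{eq_fibre}
P[u]/\m_PP[u]\cong(A/\m_A)[\tau],\qquad u_i\mapsto\tau_i.
\end{equation}
Therefore $P'/\m_PP'=O/\m_PO$. In particular, $\m_{P'}$ generates $\m_O$, and the two residue fields agree. The extension $P'\subset O$ is birational and essentially of finite type, and $P'$ is normal by Claim \ref{claim_regular}. Zariski's main theorem now gives $P'=O$. This proves the first assertion. The second follows from \eqref{eq_fibre} by taking $O=A(\tau)$.
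\end{proof}
\end{thm}

\section{Cremona equivalences over valuation rings}\label{sec_cremona}
We call a germ $A$ \emph{generic} if $\m_A=\pi A$, that is, if it is taken at a generic point of the closed fibre. It is then a field or a discrete valuation ring. Denote its residue field by $L$. For \'etale coordinates $y$, put $B_y:=R[y]_{(\pi)}\subset A$. The extensions $\Frac A/\Frac B_y$ and $L/\kappa(y)$ are finite and separable. The field $\kappa(y)$ is infinite even when $\kappa$ is finite.

\begin{lem}\label{lem_approx}
Let $y$ and $y'$ be systems of \'etale coordinates of a generic germ $A$. Let $w_0\in A$ be a unit whose residue generates $L$ both over $\kappa(y)$ and over $\kappa(y')$. Then for every $r\geq1$ there is $w\equiv w_0\pmod{\pi^r}$ such that both $(y,w)$ and $(y',w)$ are embeddings.
\begin{proof}
If $R$ is a field, take $w=w_0$. Otherwise, the integral closure of $B_y$ in $\Frac A$ is finite over $B_y$. Its localisations at maximal ideals form a finite set of discrete valuation rings, one of which is $A$. The same holds for $y'$. By the approximation theorem for valuations, there is $w\in w_0+\pi^rA$ lying in the maximal ideals of all these rings other than $A$. It is integral over both $B_y$ and $B_{y'}$, and Lemma \ref{lem_criterion} applies.
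\end{proof}
\end{lem}

\begin{thm}\label{thm_cremona}
Let $A$ be a generic germ of relative dimension $n$. Then any two embeddings of $A$ of length $n+2$ are equivalent.
\begin{proof}
We first bring an embedding to a normal form.
\begin{claim}
Every embedding of length $n+2$ is equivalent to one of the form $(y,w,0)$, where $y$ is a system of \'etale coordinates.
\begin{proof}
The differentials of the entries generate $\Omega_{A/R}$. So after a permutation the embedding is $(y,a_1,a_2)$, with $y$ a system of \'etale coordinates. Put $B=B_y$, and let $Z\subset\PP^2_B$ be the closure of $\Spec B[a_1,a_2]\subset\A^2_B$. It is flat and projective over $B$ with finite generic fibre, hence finite over $B$. Let $z\in Z$ be the point with $\OO_{Z,z}=A$.

Since the residue field of $B$ is infinite, we can choose $c\in B$ so that the linear form $X_1+cX_2$ separates the geometric points of the closed fibre of $Z$ lying in $\A^2$, and does not vanish at those lying at infinity. Then $w:=a_1+ca_2$ extends to a finite morphism $Z\to\PP^1_B$. As $A/\pi A=L$ is separable over $\kappa(y)$, the geometric fibre of this morphism over $w(z)$ is a single reduced point. By Nakayama's lemma, $\OO_{\PP^1_B,w(z)}\to A$ is surjective, so $(y,w)$ is an embedding. A $B$-linear change of variables and Observation \ref{obs_move} now give
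\begin{equation*}
(y,a_1,a_2)\sim(y,w,a_2)\sim(y,w,0).\qedhere
\end{equation*}
\end{proof}
\end{claim}

The class of $(y,w,0)$ depends only on $y$. Indeed, if $(y,w')$ is also an embedding, Observation \ref{obs_move} gives
\begin{equation*}
(y,w,0)\sim(y,w,w')\sim(y,0,w')\sim(y,w',0).
\end{equation*}

It remains to compare two systems $y$ and $y'$. By the exchange lemma for bases of $\Omega_{A/R}\otimes L$, we may assume that they differ only in the last entry. Only finitely many proper subfields of $L$ contain $\kappa(y)$ or $\kappa(y')$, and each of them has infinite index in the additive group of $L$. A group is never a finite union of subgroups of infinite index, so some nonzero element generates $L$ over both fields. By Lemma \ref{lem_approx}, there is $w$ for which both $(y,w)$ and $(y',w)$ are embeddings. Then
\begin{equation*}
(y,w,0)\sim(y,w,y_n')\sim(y',w,y_n)\sim(y',w,0),
\end{equation*}
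where the middle step is a permutation.
\end{proof}
\end{thm}

\begin{cor}\label{cor_tubular}
Let $A$ be a generic germ of relative dimension $n$ such that $A(t)$ is plain. Then every embedding of $A$ of length $n+2$ is tubular at $\m_A$.
\begin{proof}
The local rings of $A[t]$ are plain at all points of a dense open subset of the closed fibre $\A^2_L$. As $L$ is infinite, this subset contains an $L$-point. After a translation by elements of $A$, we find that $T:=A[t]_{(\pi,t)}$ is plain. The images in $A$ of its $n+2$ affine coordinates form an embedding $b$ with $P_b=T$. This embedding is tubular, and by Theorem \ref{thm_cremona} every other one is equivalent to it.
\end{proof}
\end{cor}

\begin{prop}\label{prop_generic}
Let $X$ be a smooth $R$-scheme. Assume that $\OO_{X,\eta}(t)$ is plain for every generic point $\eta$ of the closed fibre. Then the germ of $X\times\A^2$ at every point of its closed fibre is plain.
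\begin{proof}
Since plain germs come from charts, it suffices to treat the closed points of that fibre. Such a point lies over a closed point $x$ of the closed fibre of $X$, so $A:=\OO_{X,x}$ satisfies $\m_A\neq\pi A$. Choose an embedding $a=(y,w,0)$ of $A$, with $y$ a system of \'etale coordinates.

Corollary \ref{cor_tubular}, applied to $A_{\pi A}$, shows that $a$ is tubular at $\pi A$. Let $c$ be given by Theorem \ref{thm_reduction}, and lift it to $g\in P_a$. Every local ring of $A[t]$ over $\m_A$ is then isomorphic to a local ring of $P_a[I_a/g^2]$ over $\m_{P_a}$. These are plain by Proposition \ref{prop_blowup}.
\end{proof}
\end{prop}

If $R$ is a field and $X$ is a variety, the hypothesis of Proposition \ref{prop_generic} says precisely that $X\times\A^2$ is rational. Applying the proposition to $X\times\A^{m-2}$, we obtain Theorem \ref{thm_field}.

\section{Families over Dedekind schemes}
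Let now $R$ be a discrete valuation ring with fraction field $K$. We have to deduce the hypothesis of Proposition \ref{prop_generic} from separate information about the two fibres. We do so by showing that, once the generic fibre of $X\times\A^2$ is rational, the ring $\OO_{X,\eta}(t)$ is determined by the closed fibre.

\begin{prop}\label{prop_comparison}
Let $A$ and $A'$ be generic germs whose residue fields are isomorphic over $\kappa$. Assume that the fraction fields of $A(t)$ and $A'(t)$ are purely transcendental over $K$. Then $A(t)\cong A'(t)$ as $R$-algebras.
\begin{proof}
The two germs have the same relative dimension $n$. Fix embeddings $a$ of $A$ and $a'=(y',w',0)$ of $A'$, both of length $n+2$, with $y'$ a system of \'etale coordinates. Adding $1$ to $w'$ if necessary, we assume that it is a unit.

The field $\Frac A$ is a generic germ over $K$. Corollary \ref{cor_tubular}, applied over $K$, shows that $a$ is tubular at the zero ideal. The same holds for $a'$. Every nonzero element of $A$ or $A'$ divides a power of $\pi$, so we may use Theorem \ref{thm_reduction} for both embeddings with $g$ a large power of $\pi$. Thus there is an even $r>0$ such that $A(t)$ and $A'(t)$ are isomorphic to the localisations of
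\begin{equation*}
P_a[I_a/\pi^r]\qquad\text{and}\qquad P_{a'}[I_{a'}/\pi^r]
\end{equation*}
at the primes generated by $\m_{P_a}$ and $\m_{P_{a'}}$, respectively.

Since $A'$ is formally smooth over $R$, the isomorphism of the residue fields lifts to an $R$-homomorphism $A'/\pi^rA'\to A/\pi^rA$. It is surjective because $\pi$ is nilpotent in these rings. Both have length $r$, so it is an isomorphism. We use it to identify them.

Lift the classes of $y'$ and $w'$ to elements $y$ and $w$ of $A$. Reducing modulo $\pi$, we see that $y$ is a system of \'etale coordinates, and that $w$ is a unit whose residue generates $A/\pi A$ over $\kappa(y)$. By Lemma \ref{lem_approx}, the lift $w$ can be chosen so that $b:=(y,w,0)$ is an embedding of $A$.

The tuples $b$ and $a'$ define the same homomorphism $R[Y]\to A/\pi^rA$. Hence
\begin{equation*}
P_b=P_{a'}\qquad\text{and}\qquad I_b+(\pi^r)=I_{a'}+(\pi^r).
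\end{equation*}
On the other hand, $a\sim b$ by Theorem \ref{thm_cremona}. Together these give
\begin{equation*}
P_a[I_a/\pi^r]\cong P_b[I_b/\pi^r]=P_{a'}[I_{a'}/\pi^r].
\end{equation*}
This isomorphism carries $P_a$ onto $P_{a'}$, so it identifies the two localisations.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_family}]
Fix $s\in S$ and put $R=\OO_{S,s}$. By Proposition \ref{prop_generic}, to find charts at all points over $s$ it suffices to show that $A(t)$ is plain, where $A=\OO_{X,\eta}$ and $\eta$ is a generic point of $X_s$. If $R$ is a field, this holds by assumption. Otherwise, the fraction field of $A(t)$ is purely transcendental over $K$. By Proposition \ref{prop_comparison}, we then only need a generic germ $A'$ with the same residue field as $A$, for which $A'(t)$ is plain.

In the first case of the theorem, take $A'=R[y_1,\dots,y_n]_{(\pi)}$. In the second case $\kappa$ is the ground field, so it is contained in $R$. Take for $A'$ the local ring at $\eta$ of the constant family $X_s\times_\kappa\Spec R$. A birational parametrisation of the corresponding component of $X_s\times\A^2$ shows, by base change to $R$, that $A'(t)$ is plain.
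\end{proof}

\section{A family over the plane}
We now prove Theorem \ref{thm_plane} by constructing a family which has no Zariski local section at the origin. The obstruction comes from a factorial surface singularity whose henselisation is not factorial. The same phenomenon underlies the classical examples of nonzero, generically trivial Brauer classes \cite{Grothendieck}. Put $O:=\C[x,y]_{(x,y)}$.

\begin{lem}\label{lem_delta}
There is a polynomial $\delta\in xy+(x,y)^3$ which cannot be written as $a^2+bc$ with $a,b,c\in\m_O$.
\begin{proof}
We use three facts on complex projective K3 surfaces, for which see \cite[Chapters 14, 8 and 2]{Huybrechts}. Every even lattice of signature $(1,1)$ is the Picard lattice of such a surface. A class of positive square can be made nef by an isometry of the Picard lattice. A nef class $H$ of positive square is base point free unless $H\cdot F=1$ for some elliptic curve $F$.

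Take a K3 surface $T$ whose Picard lattice has an orthogonal basis $H,E$ with $H^2=2$, $E^2=-2$ and $H$ nef. All intersection numbers on $T$ are even, so $H$ defines a morphism $T\to\PP^2$ of degree two. One of the classes $\pm E$ is effective by Riemann--Roch, and they are the only $(-2)$-classes orthogonal to $H$. Hence the first map in the Stein factorisation $T\to T'\to\PP^2$ contracts exactly one $(-2)$-curve, to a node. In suitable affine coordinates, the local ring of the node is
\begin{equation*}
O'=O[z]/(z^2-\delta),\qquad\delta\in xy+(x,y)^3.
\end{equation*}
The class group of $T'$ is $\operatorname{Pic}(T)/\mathbb ZE$. It is generated by the Cartier class $H$, so $O'$ is factorial.

Suppose that $\delta=a^2+bc$ with $a,b,c\in\m_O$. As $xy$ is not the square of a linear form, $b$ has a nonzero linear part. Hence $b\notin\m_{O'}^2$, so $b$ is irreducible, and therefore prime, in $O'$. Since $(z-a)(z+a)=bc$, it divides one of the elements $z\pm a$. This is impossible, because $1,z$ is a basis of $O'$ over $O$ and $b$ is not a unit.
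\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_plane}]
Write $\delta=\delta_0x^2+\delta_1xy+\delta_2y^2$, where the polynomials $\delta_0,\delta_1,\delta_2$ take the values $0,1,0$ at the origin. Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form with $\langle w,w\rangle=a^2+bc$ for $w=(a,b,c)$. Let $X$ consist of the tuples $(x,y,\alpha,\beta,u,v)\in\A^4\times\A^3\times\A^3$ such that $u$ and $v$ are linearly independent and
\begin{equation*}
\langle u,u\rangle=\delta_0+\alpha y,\qquad
2\langle u,v\rangle=\delta_1-\alpha x-\beta y,\qquad
\langle v,v\rangle=\delta_2+\beta x.
\end{equation*}
On linearly independent pairs $(u,v)$, the three left-hand sides define a submersion to $\A^3$. Hence $(x,y):X\to\A^2$ is smooth. The equations imply
\begin{equation}\label{eq_quadric}
\langle xu+yv,\,xu+yv\rangle=\delta.
\end{equation}

Consider a point $s\in\A^2$ at which $x\neq0$. On the fibre over $s$, the last two equations determine $\beta$ and $\alpha$, and the first one becomes equivalent to \eqref{eq_quadric}. In the coordinates $xu+yv$ and $v$, the fibre is therefore a dense open subset of
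\begin{equation*}
\{a^2+bc=\delta(s)\}\times\A^3.
\end{equation*}
It is geometrically irreducible, and rational over the residue field of $s$. The case $y\neq0$ is symmetric.

The fibre over the origin is the product of $\A^2$ and the set of pairs of isotropic vectors with $2\langle u,v\rangle=1$. The latter is a $\mathbb G_m$-torsor over the variety of ordered pairs of distinct points of a smooth conic. So this fibre is irreducible and rational as well.

Suppose that $X\times\A^m$ is uniformly rational over $\A^2$. An open subset of an affine space over $O$ which meets the closed fibre contains a constant section. Hence $X$ has a section over $\Spec O$. Along this section the entries of $xu+yv$ lie in $\m_O$, and \eqref{eq_quadric} contradicts Lemma \ref{lem_delta}.
\end{proof}

This family is not proper, which leaves the following problem:
\begin{que}
Let $X\to S$ be a smooth proper morphism of smooth complex varieties with rational fibres. Is $X\times\A^m$ uniformly rational over $S$ for some $m$?
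\end{que}

\begin{thebibliography}{99}
\bibitem{Asanuma} T. Asanuma, \emph{Polynomial fibre rings of algebras over Noetherian rings}, Invent. Math. 87 (1987), 101--127.
\bibitem{BanRetract} J. Banecki, \emph{Retract rational varieties are uniformly retract rational}, arXiv:2411.17892.
\bibitem{Ban} J. Banecki, \emph{Uniform rationality of products with the plane}, arXiv:2508.07729.
\bibitem{BHSV} G. Bodn\'ar, H. Hauser, J. Schicho and O. Villamayor, \emph{Plain varieties}, Bull. Lond. Math. Soc. 40 (2008), 965--971.
\bibitem{BB} F. Bogomolov and C. B\"ohning, \emph{On uniformly rational varieties}, arXiv:1307.0102.
\bibitem{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler and B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997), 31--94.
\bibitem{GX} T. Gong and S. Xu, \emph{Irrationality of the first stabilization of a complex smooth cubic threefold}, arXiv:2609.21642.
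\bibitem{Gromov} M. Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989), 851--897.
\bibitem{Grothendieck} A. Grothendieck, \emph{Le groupe de Brauer II}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 67--87.
\bibitem{Huybrechts} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.
\bibitem{Kaliman} S. Kaliman, \emph{Extensions of isomorphisms between affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$}, Proc. Amer. Math. Soc. 113 (1991), 325--334.
\bibitem{KT} M. Kontsevich and Yu. Tschinkel, \emph{Specialization of birational types}, Invent. Math. 217 (2019), 415--432.
\bibitem{MP} M. Mella and E. Polastri, \emph{Equivalent birational embeddings}, Bull. Lond. Math. Soc. 41 (2009), 89--93.
\bibitem{Srinivas} V. Srinivas, \emph{On the embedding dimension of an affine variety}, Math. Ann. 289 (1991), 125--132.
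\bibitem{TZ} Yu. Tschinkel and Z. Zhang, \emph{Universal torsors over quartic del Pezzo surfaces and stable rationality}, arXiv:2608.20029.
\end{thebibliography}
\end{document}
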